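\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\DeclareMathOperator{\NM}{NM}
\DeclareMathOperator{\BNM}{BNM}
\DeclareMathOperator{\NFC}{NFC}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Mbar}{\overline{M}_{0,n}(\R)}

\title{Equivariant Topology of Complexes of Graphs with Bounded Matching Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linusson, Shareshian and Welker (2008) proved that the complex of graphs on $n$ vertices with no matching of size $k$ has the homotopy type of a wedge of spheres. They proposed links, in part conjectural, with other complexes on which symmetric groups act. We determine the homology representation for all $n$ and $k$. Summed over $k$, the homology groups form a ring, which we identify equivariantly with the Etingof--Henriques--Kamnitzer--Rains ring of the real moduli space $\Mbar$. We establish the links with odd partitions and with complexes of trees, and we prove the conjectured formula for bipartite graphs. Our main tools are explicit maps built from matchings of maximum weight.
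\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A property of graphs that survives the deletion of edges defines a simplicial complex, whose faces are the edge sets with that property. The symmetric group acts on such a complex, and its homology often carries a representation known from elsewhere. Disconnected graphs, for instance, lead to the partition lattice and the free Lie algebra. Jonsson's book \cite{Jon} treats many examples.

We study the properties defined by matchings. Let $\NM_k(n)$ be the complex of graphs on $[n]=\{1,\dots,n\}$ with no matching of size $k$, and let $\BNM_k(r,s)$ be the analogous complex of subgraphs of $K_{r,s}$. A graph is \emph{factor critical} if deleting any one vertex leaves a graph with a perfect matching. For a set $V$ of odd size, let $\NFC(V)$ be the complex of graphs on $V$ that are not factor critical. The homotopy types of all three complexes are known.

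\begin{theorem}[Linusson--Shareshian--Welker \cite{LSW}]\label{thm:LSW}
Each complex below is homotopy equivalent to a wedge of spheres.
\begin{enumerate}
\item For $\NM_k(n)$, $n\ge2$, the spheres have dimension $3k-4$. Their number is $\sum_\pi\prod_{B\in\pi}((|B|-2)!!)^2$, where $\pi$ runs over the partitions of $[n-1]$ into $n-2k+1$ blocks of odd size, and $(-1)!!=1$.
\item For $\NFC(V)$, $|V|=2m+1\ge3$, there are $((2m-1)!!)^2$ spheres of dimension $3m-2$.
\item For $\BNM_k(r,s)$, $2\le k\le r,s$, there are $\binom{r-1}{k-1}\binom{s-1}{k-1}$ spheres of dimension $2k-3$.
\end{enumerate}
\end{theorem}

Holmsen and Lee \cite{HL} later extended the vanishing of homology in high degrees to subgraphs of an arbitrary graph, and applied it to rainbow matchings. Both papers use discrete Morse matchings that break the symmetry, and so do not identify the group actions.

The numbers in Part (2) are also the Betti numbers of the poset of partitions with odd blocks \cite{CHR,HW} and of a complex of trees studied by Hanlon \cite{Han}. The links between these objects were left partly conjectural in \cite{LSW}. For the bipartite complex, \cite[Conjecture 1.15]{LSW} predicts that the homology is a tensor product of two hook representations. Our main theorem determines all of these representations; the notation is explained in Sections~\ref{sec:def} and~\ref{sec:back}.

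\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For $n\ge3$, the ring $\bigoplus_{k\ge1}\Ht_{3k-4}(\NM_k(n);\Z)$ is $\Sym_n$-equivariantly isomorphic to the ring $\Lambda_n$ of \cite{EHKR}. In particular, as $\Sym_n$-modules,
\[\Ht_{3k-4}(\NM_k(n);\Q)\cong H^{k-1}(\Mbar;\Q).\]
\item There is an $\Sym_V$-equivariant map $\NFC(V)\to S_V*\overline\Pi(V)$ that is a homotopy equivalence.
\item For $k\ge2$, $\Ht_{3k-4}(\NM_k(2k);\Q)\cong\sgn\otimes\Ht_{k-3}(\mathcal T_{2k};\Q)$ as $\Sym_{2k}$-modules.
\item For $2\le k\le r,s$, $\Ht_{2k-3}(\BNM_k(r,s);\Z)\cong\bigwedge^{k-1}A_r\otimes\bigwedge^{k-1}A_s$ as $(\Sym_r\times\Sym_s)$-modules.
\end{enumerate}
\end{theorem}

Sections~\ref{sec:def} and~\ref{sec:back} fix notation and state the results that we quote. In Section~\ref{sec:FC} we construct the map in Part (2), and in Section~\ref{sec:ring} we use it to prove Part (1). Section~\ref{sec:char} gives a closed formula for the character of $\NM_k(n)$, from which Part (3) follows. Part (4), the bipartite conjecture, is proved in Section~\ref{sec:bip}. Table~\ref{tab} lists the results.

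\begin{table}[htbp]
\caption{Homology representations}\label{tab}
\begin{tabular}{|c|c|c|c|}\hline
Complex & Nonzero reduced homology & Coefficients & Reference\\ \hline\hline
$\NM_k(n)$ & degree $k-1$ part of $\Lambda_n$ & $\Z$ & Theorem~\ref{thm:ring}\\ \hline
$\NFC(V)$ & $\sgn\otimes$ homology of $\overline\Pi(V)$ & $\Z$ & Theorem~\ref{thm:NFC}\\ \hline
$\NM_k(2k)$ & $\sgn\otimes$ homology of $\mathcal T_{2k}$ & $\Q$ & Corollary~\ref{cor:trees}\\ \hline
$\BNM_k(r,s)$ & $\bigwedge^{k-1}A_r\otimes\bigwedge^{k-1}A_s$ & $\Z$ & Theorem~\ref{thm:bip}\\ \hline
\end{tabular}
\end{table}

\section{Definitions}\label{sec:def}

Graphs are finite and simple, and a graph on a given vertex set is identified with its edge set. We refer to \cite{LP} for matching theory. A point of a complex of graphs is a nonnegative weighting of the edges, of total weight $1$, whose support is a face. Homology has integer coefficients unless we say otherwise.

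We write $S_V$ for the boundary of the simplex on $V$. The group $\Sym_V$ acts on its top homology by the sign character. We write $A_r\subset\Z^r$ for the lattice of vectors with coordinate sum zero.

\begin{df}
For $|V|$ odd, $\Pi(V)$ is the poset of partitions of $V$ into blocks of odd size, ordered by refinement. Each cover relation merges three blocks. We write $\overline\Pi(V)$ for the order complex of $\Pi(V)\setminus\{\hat0,\hat1\}$.
\end{df}

\begin{df}
For $k\ge2$, the faces of $\mathcal T_{2k}$ are the trees with leaf set $[2k]$ whose internal vertices have even degree at least $4$. The vertices of a face are its internal edges, each recorded by the way it splits $[2k]$. Passing to a smaller face contracts edges.
\end{df}

\begin{df}
Let $|V|=2m+1$. A \emph{triangle tree} on $V$ is a connected graph on $V$ that is a union of $m$ triangles.
\end{df}

Adding a triangle to a graph lowers the number of components by at most two. So if the triangles of a triangle tree $T$ are added in any order, each one merges three components. This has two consequences. First, the triangles are edge-disjoint and are the only cycles of $T$. Second, passing from a set of triangles to its components embeds a Boolean lattice of rank $m$ in $\Pi(V)$. For $m\ge1$ its proper part is an $(m-2)$-sphere $\Sigma_T\subseteq\overline\Pi(V)$.

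For $v\in V$, take from each triangle the edge opposite its vertex nearest to $v$. These edges form a perfect matching of $T-v$, and it is the only one because $T$ has no even cycle. Thus $T$ is factor critical. Deleting any edge of $T$ creates a bridge. A factor critical graph has no bridge, since deleting the two ends in turn would show that both sides have even size. Hence for $m\ge1$ the proper subgraphs of $T$ form a $(3m-2)$-sphere $S_T\subseteq\NFC(V)$.

\section{Background}\label{sec:back}

\begin{theorem}[\cite{CHR,HW,Han,TZ}]\label{thm:CM}
For $|V|=2m+1\ge3$, the reduced homology of $\overline\Pi(V)$ lies in degree $m-2$ and is free of rank $((2m-1)!!)^2$. The reduced homology of $\mathcal T_{2k}$ lies in degree $k-3$.
\end{theorem}

Let $\Mbar$ be the real locus of the moduli space of stable curves of genus zero with $n$ marked points. Let $\Lambda_n$ be the graded-commutative ring generated by elements $\omega_{ijkl}$ of degree one, antisymmetric in the distinct indices $i,j,k,l\in[n]$, subject to the following relations for all distinct indices:
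\begin{gather}
\omega_{ijkl}+\omega_{jklm}+\omega_{klmi}+\omega_{lmij}+\omega_{mijk}=0,\label{r1}\\
\omega_{ijkl}\,\omega_{ijkm}=0,\label{r2}\\
\omega_{ijkl}\,\omega_{lmpi}+\omega_{klmp}\,\omega_{pijk}+\omega_{mpij}\,\omega_{jklm}=0.\label{r3}
\end{gather}

\begin{theorem}[Etingof--Henriques--Kamnitzer--Rains {\cite[Section 2]{EHKR}}]\label{thm:EHKR}
The ring $\Lambda_n$ is a free $\Z$-module with Poincar\'e polynomial $\prod_{0\le i<(n-3)/2}(1+(n-3-2i)^2t)$. There is an $\Sym_n$-equivariant isomorphism of graded rings $\Lambda_n\otimes\Q\cong H^*(\Mbar;\Q)$.
\end{theorem}

The \emph{deficiency} of a graph is the number of vertices missed by a maximum matching.

\begin{theorem}[Gallai--Edmonds {\cite[Section 3.2]{LP}}]\label{thm:GE}
The vertex set of a graph $G$ has a unique decomposition $D\sqcup A\sqcup C$ with no edge between $D$ and $C$ such that
\begin{enumerate}
\item every component of $G[D]$ is factor critical;
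\item $G[C]$ has a perfect matching;
\item every nonempty $A'\subseteq A$ has neighbors in more than $|A'|$ components of $G[D]$.
\end{enumerate}
If $G[D]$ has $c$ components, then $G$ has deficiency $c-|A|$.
\end{theorem}

Uniqueness holds because, by Hall's theorem, the conditions force $D$ to be the set of vertices missed by some maximum matching, and $A$ to be the set of neighbors of $D$ outside $D$.

Finally, we use the symmetric functions $p_j,e_j,h_j,s_\lambda$, the Frobenius characteristic $\ch$, and the plethysm $f[g]$, as in \cite{Mac}. Let $f\mapsto f^*$ be the involution that corresponds to tensoring with the sign. A check on power sums shows that
\begin{equation}\label{eq:star}
(f[g])^*=f^*[g^*]\quad\text{if all terms of $g$ have odd degree.}
\end{equation}
A \emph{graded species} $M$ assigns a finite-dimensional graded $\Q$-vector space to each finite set, functorially in bijections. Put $L(M)=\sum_{n,j}(-1)^j\ch M([n])_j$. Then $L$ takes products of species to products. If $M(\emptyset)=0$, then $L$ takes the unordered $c$-fold product of $M$, formed with the Koszul sign rule, to $h_c[L(M)]$; see \cite[Section 7]{GK}.

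\section{Factor critical graphs}\label{sec:FC}

Throughout this section $|V|=2m+1\ge3$.

\subsection{A basis of spheres}
The basic trees in the next proof come from \cite{EHKR}. Trees of triangles also occur in the Morse matchings of \cite{LSW}.

\begin{lemma}\label{lem:basis}
The fundamental classes of the spheres $\Sigma_T$ generate $\Ht_{m-2}(\overline\Pi(V))$.
\end{lemma}

\begin{proof}
Order $V$ linearly. We define \emph{basic} triangle trees recursively. A single vertex is basic. A larger tree $T$ is basic if its two smallest vertices $p<q$ lie in a common triangle $pqc$, and deleting the edges of this triangle leaves three basic trees $T_1\ni p$, $T_2\ni q$, $T_3\ni c$. Call their vertex sets $V_1,V_2,V_3$. The exponential generating function of basic trees satisfies $f''=f'\cdot f'\cdot xf'$, with $f(0)=0$ and $f'(0)=1$. So $f=\arcsin x$, and there are $((2m-1)!!)^2$ basic trees on $V$.

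Say that a maximal chain of $\Pi(V)$ \emph{fits} $T$ if, for each of its merges, some triangle of $T$ meets all three merged blocks. These are exactly the chains that give facets of $\Sigma_T$. For basic $T$ we define a chain $\gamma(T)$ that fits $T$. First perform the merges of $\gamma(T_1)$ and of $\gamma(T_2)$. Next merge $V_1$, $V_2$ and $\{c\}$. Finally perform the merges of $\gamma(T_3)$, with $V_1\cup V_2\cup\{c\}$ in place of $c$.

Suppose that $\gamma(T)$ fits a basic tree $T'$, with data $V_i',T_i',c'$. Then $T'[V_1]$ and $T'[V_2]$ are connected, and some triangle $\tau$ of $T'$ meets $V_1$, $V_2$ and $\{c\}$. The only cycles of $T'$ are its triangles, so $T'$ has just one edge between $V_1$ and $V_2$. That edge is $pq$. Hence $\tau=pqc$, $c'=c$, $V_1\subseteq V_1'$ and $V_2\subseteq V_2'$. It follows that either $|V_3'|<|V_3|$, or else $V_i'=V_i$ and $\gamma(T_i)$ fits $T_i'$ for $i=1,2,3$.

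Order the basic trees first by $|V_3|$, then by any order on the triples $(V_1,V_2,c)$, and then lexicographically by the recursively defined orders on $T_1,T_2,T_3$. The matrix that records the coefficient of $\gamma(T)$ in $[\Sigma_{T'}]$ is then triangular, with diagonal entries $\pm1$. So these cycles span a direct summand of the top chain group, of rank $((2m-1)!!)^2$. By Theorem~\ref{thm:CM}, it is the whole group of cycles.
\end{proof}

\subsection{Balanced weightings}
Let $x$ assign a real weight to each edge of the complete graph $K_V$. Let $w_v=w_v(x)$ be the maximum weight of a perfect matching of $K_V-v$, and call such a matching \emph{optimal} if it has weight $w_v$. We say that $x$ is \emph{balanced} if $w_v$ does not depend on $v$. Let $G_\theta(x)$ be the graph on $V$ formed by the edges of weight at least $\theta$.

The next lemma, and the reweighting in \eqref{eq:hat}, are a form of the canonical dual solutions of weighted matching theory; see Cygan, Gabow and Sankowski \cite{CGS}. We include a direct proof.

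\begin{lemma}\label{lem:odd}
Let $x$ be balanced, with largest edge weight $\mu$. For every $\theta$, all components of $G_\theta(x)$ have odd size. The components of $G_\mu(x)$ are factor critical.
\end{lemma}

\begin{proof}
We use induction on $|V|$. Let $w$ be the common value of the $w_v$, and let $uv$ be an edge of weight $\mu$. Take optimal matchings $M_u$ and $M_v$ that miss $u$ and $v$. Their union contains an even alternating path $P$ from $u$ to $v$. Switching both matchings along $P$ preserves the sum of their weights, so both new matchings are optimal.

Let $Z$ be the odd cycle $P+uv$, and put $M_0=M_u\setminus P$. For a vertex $c$ of $Z$, let $N_c$ be the perfect matching of $Z-c$. The matching $M_0\cup N_c$ misses only $c$, and it is optimal when $c$ is $u$ or $v$. Thus $x(N_c)\le x(N_u)=x(N_v)$. If $cc'$ is an edge of $Z$, then $N_c$, $N_{c'}$ and $\{cc'\}$ partition the edges of $Z$. Therefore
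\[x(cc')\ge x(Z)-x(N_u)-x(N_v)=\mu.\]
So every edge of $Z$ has weight $\mu$, and every $M_0\cup N_c$ is optimal. If $Z$ passes through all of $V$, we are done.

Otherwise contract $Z$ to a vertex $z$, and give each edge $zs$ the weight $\max_{c\in Z}x(cs)$. We claim that the resulting weighting $\bar x$ is balanced. Put $\ell=(|Z|-1)/2$. A matching of the contracted graph that misses only one vertex lifts to $K_V$ by adding some $N_c$. So its weight is at most $w-\ell\mu$, and $M_0$ attains this bound when the missed vertex is $z$.

Now let $s\notin Z$, and let $M_s$ be an optimal matching that misses $s$. Follow the alternating path of $M_s\cup M_u$ from $s$ towards $u$, and stop at its first vertex $c\in Z$. Call this path $P'$. No edge of $M_u$ leaves $Z$, so $P'$ ends with an edge of $M_s$ and has even length. Switch the optimal matchings $M_s$ and $M_0\cup N_c$ along $P'$. As before, both results are optimal. The second misses $s$ and contains $N_c$, so its contraction attains the bound. This proves the claim.

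For $\theta>\mu$ the components of $G_\theta(x)$ are single vertices. For $\theta\le\mu$ they arise from the components of $G_\theta(\bar x)$ by expanding $z$ into the odd cycle $Z$. This operation preserves both odd size and factor criticality. The components of $G_\mu(\bar x)$ are factor critical, by induction if $\mu$ is still the largest weight and trivially otherwise. The lemma follows.
\end{proof}

\subsection{The map}
For an arbitrary real weighting $x$, define
\begin{equation}\label{eq:hat}
\hat x(ij)=x(ij)+w_i(x)+w_j(x).
\end{equation}
Every perfect matching of $K_V-v$ gains the weight $\sum_{u\ne v}w_u(x)$, so $\hat x$ is balanced. For $v\in V$, put $y_v=\max_u w_u(x)-w_v(x)$. For $\pi\in\Pi(V)\setminus\{\hat0,\hat1\}$, let $z_\pi$ be the length of the interval of those $\theta$ for which $G_\theta(\hat x)$ has component partition $\pi$.

These are continuous functions of $x$. Indeed, $z_\pi=\max(0,\alpha-\beta)$, where $\alpha$ is the largest threshold at which every block of $\pi$ induces a connected graph, and $\beta$ is the largest $\hat x$-weight of an edge between two blocks. The support of $y$ is a proper subset of $V$, and the support of $z$ is a chain. So $(y,z)$ lies in the cone over $S_V*\overline\Pi(V)$.

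Let $\Omega$ be the space of weightings whose edges of largest weight do not form a factor critical graph on $V$. It contains $\NFC(V)$. If $(y,z)=0$, then $x$ is balanced, and by the first part of Lemma~\ref{lem:odd} its edges of largest weight form a connected graph. By the second part, $x\notin\Omega$. Dividing $(y,z)$ by the sum of its coordinates therefore defines a continuous $\Sym_V$-equivariant map
\[g:\Omega\longrightarrow S_V*\overline\Pi(V).\]

\begin{prop}\label{prop:sphere}
For every triangle tree $T$ on $V$, the restriction of $g$ to $S_T$ is homotopic to a homeomorphism onto $S_V*\Sigma_T$.
\end{prop}

\begin{proof}
For $x\in S_T$ and $\lambda\ge0$, let $x^\lambda$ agree with $x$ on $T$ and equal $-\lambda$ on all other edges. This is a homotopy inside $\Omega$, so it is enough to study $x\mapsto g(x^\lambda)$ for one large $\lambda$.

For large $\lambda$, the optimal matching that misses $v$ is the unique perfect matching of $T-v$. So $w_v$ is a linear function of $x$. For a triangle $\tau=ijk$ of $T$ we have $w_i=x(jk)+o_\tau$, where the contribution $o_\tau$ of the other triangles is the same for $i$, $j$ and $k$. Hence the three edges of $\tau$ all receive the weight
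\[h_\tau=x(ij)+x(jk)+x(ki)+2o_\tau\]
under \eqref{eq:hat}. The edges outside $T$ receive negative weights and do not affect $z$.

The rule $w\mapsto y$ is a homeomorphism from $\R^V/\R\mathbf1$ onto the cone over $S_V$. The coordinates of $z$ are the gaps between consecutive values of $h$, so $h\mapsto z$ is a homeomorphism from $\R^m/\R\mathbf1$ onto the cone over $\Sigma_T$. Likewise, the cone over $S_T$ projects homeomorphically onto $\R^{3m}/\R\mathbf1$. All three maps commute with positive scaling. It remains to show that the linear map
\[\R^{3m}/\R\mathbf1\longrightarrow\R^V/\R\mathbf1\oplus\R^m/\R\mathbf1,\qquad x\longmapsto(w,h),\]
is bijective. Both sides have dimension $3m-1$. If $w$ is constant, then $x$ takes a single value $x_\tau$ on each triangle $\tau$, and $h_\tau=x_\tau+2\sum_\sigma x_\sigma$. If $h$ is constant as well, then so is $x$.
\end{proof}

\begin{theorem}\label{thm:NFC}
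The equivariant map $g:\NFC(V)\to S_V*\overline\Pi(V)$ is a homotopy equivalence. Consequently
\[\Ht_{3m-2}(\NFC(V))\cong\sgn\otimes\Ht_{m-2}(\overline\Pi(V))\]
as $\Z\Sym_V$-modules, and the classes $[S_T]$ generate the left side.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:LSW} and~\ref{thm:CM}, both spaces have reduced homology only in degree $3m-2$, where it is free of the same rank. By Lemma~\ref{lem:basis} and Proposition~\ref{prop:sphere}, the images of the classes $[S_T]$ generate the homology of the target. So $g_*$ is an isomorphism. For $m\ge2$ both spaces are simply connected, and Whitehead's theorem applies. For $m=1$ we have $\NFC(V)=S_T$, and Proposition~\ref{prop:sphere} suffices.
\end{proof}

\section{The homology ring}\label{sec:ring}

Let $E(V)$ be the exterior algebra over $\Z$ on generators $x_{ij}=x_{ji}$, one for each edge of $K_V$. Give it the derivation $\partial$ with $\partial x_{ij}=1$. Its monomials are, up to sign, the graphs on $V$. Let $E_d\subseteq E([n])$ be spanned by the graphs with matching number at most $d$. This is the augmented chain complex of $\NM_{d+1}(n)$, graded by the number of edges. The matching number is subadditive under union, so $E_dE_{d'}\subseteq E_{d+d'}$. Hence
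\[R_n=\bigoplus_{d\ge0}R_n^d,\qquad R_n^d=H_{3d}(E_d)=\Ht_{3d-1}(\NM_{d+1}(n)),\]
is a graded-commutative ring on which $\Sym_n$ acts. For distinct indices, put
\[t_{ijk}=x_{ij}x_{jk}x_{ki},\qquad \zeta_{ijkl}=(x_{ij}-x_{kl})(x_{jk}-x_{il})(x_{ki}-x_{jl}).\]
Adjacent transpositions of the indices change the sign of both elements, so both are antisymmetric. The element $\zeta_{ijkl}$ is a cycle, and each of its monomials is a triangle or a star. So it defines a class in $R_n^1$.

\begin{theorem}\label{thm:ring}
For $n\ge3$, the rule $\omega_{ijkl}\mapsto[\zeta_{ijkl}]$ defines an $\Sym_n$-equivariant isomorphism of graded rings $\Lambda_n\to R_n$.
\end{theorem}

\begin{proof}
For a set $B$ of odd size, let $\FC(B)$ be the quotient of $E(B)$ by the graphs that are not factor critical. If $|B|=1$ it is $\Z$. If $|B|=2m+1\ge3$, then $E(B)$ is acyclic, so $\partial$ identifies $H_j(\FC(B))$ with $\Ht_{j-2}(\NFC(B))$. It sends a triangle tree $T$ to $\pm[S_T]$. By Theorem~\ref{thm:NFC}, the homology of $\FC(B)$ is free, lies in degree $3m$, and is generated by triangle trees.

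Fix a \emph{root} $p\in[n]$. Let $\pi$ be a partition of $[n]\setminus\{p\}$ into $n-1-2d$ odd blocks. Consider the graphs whose components are factor critical and have as vertex sets $\{p\}$ and the blocks of $\pi$. They have matching number $d$, and any edge between two components raises it. So they form an upward closed family in $\NM_{d+1}(n)$, and projecting onto their span is a chain map. By the K\"unneth formula we obtain a map
\[\Phi_p:R_n^d\longrightarrow\bigoplus_\pi\bigotimes_{B\in\pi}H_*(\FC(B)).\]
Put $\nu_{ijk}=[\zeta_{ijkp}]$. Modulo the edges at $p$ we have $\zeta_{ijkp}\equiv t_{ijk}$. Thus $\Phi_p$ sends a product of $d$ elements $\nu_{ijk}$ to the product of the corresponding $t_{ijk}$ if these triangles form a disjoint union of triangle trees, and to zero otherwise. In particular $\Phi_p$ is onto. Its source and target are free of the same rank by Theorem~\ref{thm:LSW}. So $\Phi_p$ is an isomorphism, and the $\nu_{ijk}$ generate $R_n$.

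We now check the relations. The root may be chosen freely in each of them.

For \eqref{r1}, let the root be the fifth index. By antisymmetry, the triangles in $\zeta_{ijkl}$ add up to $t_{ijk}-t_{ijl}+t_{ikl}-t_{jkl}$. Applying $\Phi_p^{-1}$ gives
\begin{equation}\label{eq:lin}
[\zeta_{ijkl}]=\nu_{ijk}-\nu_{ijl}+\nu_{ikl}-\nu_{jkl},
\end{equation}
which is \eqref{r1}. For \eqref{r2}, let the root be $k$. The product is then $\nu_{ijl}\nu_{ijm}$, and $t_{ijl}t_{ijm}=0$.

For \eqref{r3}, let the root be $p$, and rename $i,j,k,l,m$ as $1,\dots,5$. By \eqref{eq:lin} and \eqref{r2}, the left side becomes
\[\nu_{123}\nu_{345}+\nu_{234}\nu_{451}+\nu_{345}\nu_{512}+\nu_{451}\nu_{123}+\nu_{512}\nu_{234}.\]
Its image under $\Phi_p$ is the sum of the five cyclic shifts of $t_{123}t_{345}$ in $H_6(\FC([5]))$. The complex $\overline\Pi([5])$ consists of ten points $\langle abc\rangle$, one for each triple. By Proposition~\ref{prop:sphere}, the isomorphism of Theorem~\ref{thm:NFC} sends $t_{123}t_{345}$ to $\pm(\langle123\rangle-\langle345\rangle)$. A $5$-cycle is an even permutation, so the five shifts add up to zero.

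We have obtained an equivariant surjection $\Lambda_n\to R_n$, and it remains to compare ranks. Write $\exp(u\arcsin x)=\sum_Nc_N(u)x^N/N!$. By Theorem~\ref{thm:LSW}, the rank of $R_n^d$ is the coefficient of $u^{n-1-2d}$ in $c_{n-1}(u)$. The series satisfies $(1-x^2)f''-xf'=u^2f$, so $c_{N+2}=(u^2+N^2)c_N$, with $c_0=1$ and $c_1=u$. Hence $R_n$ has the Poincar\'e polynomial given in Theorem~\ref{thm:EHKR}. A surjection between free $\Z$-modules of equal finite rank is an isomorphism.
\end{proof}

Together with Theorem~\ref{thm:EHKR}, this proves Part (1) of Theorem~\ref{thm:main}.

\section{Characters}\label{sec:char}

Rains \cite{Rains} computed the character of $H^*(\Mbar;\Q)$, so Theorem~\ref{thm:ring} already determines the character of $\NM_k(n)$. Here we derive a closed formula directly from the graphs. As in \cite{LSW}, the starting point is the Gallai--Edmonds decomposition.

A class of graphs closed under isomorphism spans a graded subspecies of $E\otimes\Q$, and so has a series $L$. Let $F$ be the series of factor critical graphs. Let $P$ be the series of graphs with a perfect matching, including the graph with no vertices. The terms of $F$ have odd degree, and those of $P$ have even degree.

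\begin{theorem}\label{thm:char}
The series $F$ is the plethystic inverse of $e_1+e_3+e_5+\cdots$, and
\begin{equation}\label{eq:P}
P=\sum_{j\ge0}e_{2j}[F]-p_1F.
\end{equation}
For $n\ge2k$, the characteristic $\ch\Ht_{3k-4}(\NM_k(n);\Q)$ is the degree $n$ part of
\[(-1)^{k-1}\sum_{t\ge0}s_{(n-2k+2,\,1^{2t})}[F].\]
\end{theorem}

\begin{proof}
If $W$ is a nonzero permutation module, then $\sum_j(-1)^j\bigwedge^jW=0$, because $W$ has a trivial summand. So a nonempty invariant set of freely chosen edges contributes a factor zero. In particular, the class of all graphs has series $1+p_1$.

Let $L_\delta$ be the series of graphs of deficiency $\delta$. Sort these graphs by the decomposition in Theorem~\ref{thm:GE}. The edges inside $A$ and the edges between $A$ and $C$ are chosen freely, so only two cases contribute. The case $A=\emptyset$ gives $P\,h_\delta[F]$.

In the other case $A=\{a\}$ and $C=\emptyset$. There are $\delta+1$ components, and the edges at $a$ must reach at least two of them. All sets of edges at $a$ together contribute $0$. The empty set contributes $1$, and the nonempty sets that go into one given component contribute $-1$. So the admissible sets contribute the permutation module on the components minus the trivial module. Marking one component turns $h_{\delta+1}[F]$ into $Fh_\delta[F]$. With $Q=P+p_1F$, we conclude that
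\[L_\delta=Q\,h_\delta[F]-p_1h_{\delta+1}[F].\]
Summing over $\delta\ge0$ gives $(Q-p_1)\sum_\delta h_\delta[F]=1$, that is, $Q-p_1=\sum_j(-1)^je_j[F]$. The even and odd parts of this identity are
\[Q=\sum_{j\ge0}e_{2j}[F],\qquad p_1=\sum_{j\ge0}e_{2j+1}[F].\]
This proves the first two claims. Substituting into the formula for $L_\delta$, we find for $\delta\ge1$ that
\[\sum_{i\ge0}L_{\delta+2i}=\sum_{t\ge0}\Big(\sum_{j=0}^{2t}(-1)^je_jh_{\delta+2t-j}\Big)[F]=\sum_{t\ge0}s_{(\delta,1^{2t})}[F],\]
since the inner sum telescopes by Pieri's rule. Take $\delta=n-2k+2$. The degree $n$ part of the left side is the equivariant Euler characteristic of $E_{k-1}$, whose homology lies in degree $3(k-1)$.
\end{proof}

\begin{ex}
We have $F=p_1-e_3+(s_{(2,2,1)}+s_{(2,1,1,1)})-\cdots$. The homology of $\NM_2(n)$ has characteristic $h_{n-3}e_3-s_{(n-2,1,1)}=s_{(n-3,1,1,1)}$. The homology of $\NM_3(6)$ is the irreducible module of shape $(2,2,1,1)$, of dimension $9$.
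\end{ex}

To compare with trees we use Otter's method, as in \cite{Han}.

\begin{cor}\label{cor:trees}
For $k\ge2$, $\Ht_{3k-4}(\NM_k(2k);\Q)\cong\sgn\otimes\Ht_{k-3}(\mathcal T_{2k};\Q)$ as $\Sym_{2k}$-modules.
\end{cor}

\begin{proof}
Let $U$ be the series of the augmented chain complexes of all the $\mathcal T_{2k}$, graded by the number of internal edges. Define a \emph{branch} to be either a leaf, or a stem ending in a vertex that carries an odd number $j\ge3$ of branches. Each stem has degree one. The series $G$ of branches satisfies $G=p_1-\sum_{j\ge1}h_{2j+1}[G]$. So $G$ is the plethystic inverse of $h_1+h_3+\cdots$, and $G=F^*$ by \eqref{eq:star}.

The internal vertices and edges of a tree form a contractible complex. Hence $U$ equals the series of trees with a marked internal vertex, minus the series of trees with a marked oriented internal edge, where reversing the edge acts by $-1$. The first series is $\sum_{j\ge2}h_{2j}[G]$.

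Cutting a marked edge gives an unordered pair of branches, neither of them a leaf. The edge is replaced by two stems, which raises the degree by one. Exchanging the two stems acts by $-1$, just as reversing the edge does. So the second series is $-h_2[G-p_1]$. By \eqref{eq:P} and \eqref{eq:star},
\[U=\sum_{j\ge2}h_{2j}[G]+h_2[G]-p_1G+e_2=P^*-1+e_2.\]
In degree $2k$, the left side is $(-1)^k\ch\Ht_{k-3}(\mathcal T_{2k};\Q)$ by Theorem~\ref{thm:CM}. The degree $2k$ part of $P$ is $(-1)^k\ch\Ht_{3k-4}(\NM_k(2k);\Q)$, because $E([2k])$ is acyclic.
\end{proof}

\section{Bipartite graphs}\label{sec:bip}

Let $X$ and $Y$ be the two sides of $K_{r,s}$, and put $d=k-1$. Let $J$ be the complex of subsets of $X\sqcup Y$ with at most $d$ elements on each side. It is the join of the $(d-1)$-skeleta of two simplices. So its only reduced homology is
\[\Ht_{2d-1}(J)\cong{\textstyle\bigwedge^d}A_r\otimes{\textstyle\bigwedge^d}A_s,\]
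and this group is generated by the spheres $S_{X'}*S_{Y'}$ with $X'\subseteq X$, $Y'\subseteq Y$ and $|X'|=|Y'|=d+1$.

For a nonnegative weighting $x$, let $W(x)$ be the maximum weight of a matching in its support. Let $\rho_v(x)\ge0$ be the amount by which $W$ drops when the vertex $v$ is deleted. These marginal values are familiar from assignment markets \cite{Leo}.

Let $x\in\BNM_k(r,s)$. If $\rho_v(x)>0$, then every matching of maximum weight covers $v$. Hence the support of $\rho(x)$ is a face of $J$. By Egerv\'ary's theorem \cite{LP}, there are numbers $y_v\ge0$ with $y_u+y_v\ge x(uv)$ for every edge and $\sum_vy_v=W(x)>0$. A matching that avoids $v$ then has weight at most $W(x)-y_v$. So $\rho_v\ge y_v$, and $\rho(x)\ne0$. Normalizing $\rho$ gives a continuous $(\Sym_r\times\Sym_s)$-equivariant map $f:\BNM_k(r,s)\to J$.

\begin{theorem}\label{thm:bip}
For $2\le k\le r,s$, the map $f$ induces an isomorphism in integral homology. It is a homotopy equivalence if $k\ge3$. In particular, $\Ht_{2k-3}(\BNM_k(r,s);\Q)$ is the irreducible $(\Sym_r\times\Sym_s)$-module indexed by the hooks $(r-k+1,1^{k-1})$ and $(s-k+1,1^{k-1})$.
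\end{theorem}

\begin{proof}
The two homology groups are free of the same rank by Theorem~\ref{thm:LSW}, and both spaces are simply connected if $k\ge3$. So it suffices to show that the class of each sphere $S_{X'}*S_{Y'}$ lies in the image of $f_*$.

Write $X'=\{a_0,\dots,a_d\}$ and $Y'=\{b_0,\dots,b_d\}$, and put $b_{d+1}=b_0$. The edges $a_ib_i$ and $a_ib_{i+1}$ form a cycle, which has exactly two perfect matchings. Its subgraphs that contain neither of them form a $(2d-1)$-sphere $\Sigma\subseteq\BNM_k(r,s)$. The map $f$ sends $\Sigma$ to $S_{X'}*S_{Y'}$, and we show that it has degree $\pm1$. Since $\rho$ commutes with positive scaling, we may work with the cones over these spheres.

Put $\sigma_i=x(a_ib_i)$, $\tau_i=x(a_ib_{i+1})$, $\alpha_i=\rho_{a_i}$ and $\beta_i=\rho_{b_i}$. Let $O$ be the open subset of the target given by
\[\alpha_0=\beta_0=0,\qquad\alpha_i>\beta_i>0\quad(1\le i\le d).\]
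Suppose that $\rho(x)\in O$. A matching of maximum weight has at most $d$ edges and covers $a_i$ and $b_i$ for all $i\ge1$. So it is $M=\{a_1b_1,\dots,a_db_d\}$, and $\sigma_0=0$. Thus $x$ is supported on the path $a_0,b_1,a_1,\dots,b_d,a_d,b_0$.

On any subpath that does not split an edge of $M$, the edges of $M$ have maximum weight, since otherwise $M$ could be improved. Let $\ell_i$ be the maximum weight of a matching on the part of the path strictly before $a_i$. Then $\alpha_i=\sigma_1+\dots+\sigma_i-\ell_i$. Distinguishing whether $b_i$ is covered gives $\ell_i=\max(\sigma_1+\dots+\sigma_{i-1},\ \tau_{i-1}+\ell_{i-1})$. Together with the same argument from the other end of the path, this yields
\begin{equation}\label{eq:rec}
\alpha_i=\sigma_i-\max(0,\tau_{i-1}-\alpha_{i-1}),\qquad\beta_i=\sigma_i-\max(0,\tau_i-\beta_{i+1})\qquad(1\le i\le d).
\end{equation}
Since $\beta_i<\alpha_i\le\sigma_i$, the second equation shows that $\tau_i=\sigma_i-\beta_i+\beta_{i+1}>0$ for $i\ge1$. The support of $x$ contains no perfect matching of the cycle, so $\tau_0=0$. Now \eqref{eq:rec} determines $\sigma_1,\tau_1,\sigma_2,\tau_2,\dots$ in turn. Hence each point of $O$ has at most one preimage.

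The preimage of $O$ is nonempty. Take $\sigma_0=\tau_0=0$, and $\sigma_i=1$, $\tau_i=1-\frac1{2d}$ for $i\ge1$. Then $M$ has maximum weight, and \eqref{eq:rec} gives $\alpha_i=1$ and $\beta_i=\frac{d-i+1}{2d}$ for $1\le i\le d$.

So some point of $S_{X'}*S_{Y'}$ has exactly one preimage in $\Sigma$. By invariance of domain, $f|_\Sigma$ is a local homeomorphism there. Its degree is therefore $\pm1$.
\end{proof}

\section{Conclusion and Further Directions}

We have determined the homology representations of all three complexes in Theorem~\ref{thm:LSW} over the integers. For $\NFC(V)$ and $\BNM_k(r,s)$ the identifications come from explicit equivariant maps. For $\NM_k(n)$ they come from a presentation of the homology ring.

We have not proved that the maps $g$ and $f$ have equivariant homotopy inverses, and Corollary~\ref{cor:trees} is proved only over $\Q$. The dimensions and the sign twist suggest an $\Sym_{2k}$-equivariant map $\NM_k(2k)\to S_{[2k]}*\mathcal T_{2k}$ that is a homotopy equivalence. We also do not know a geometric construction relating $\NM_k(n)$ to $\Mbar$ that explains Theorem~\ref{thm:ring}.

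\end{document}
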